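# A short proof of the abundance of typical horseshoes for the random standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenaglia proved that, for the random standard map with large coupling, every pair of rectangles in horseshoe position is a typical horseshoe. We give a short, self-contained proof. It uses no mixing rates, invariant projective measures, stable directions or Pesin charts. It also gives an explicit range of noise sizes and an asymptotically optimal density of horseshoe times.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $m$ be Lebesgue measure on $\mathbb T^2$, and put
$$f(x)=L\cos 2\pi x,\qquad F_t(x,y)=\bigl(f(x+t)-y,\;x+t\bigr).$$
Each $F_t$ is a diffeomorphism of $\mathbb T^2$ preserving $m$. Let $\omega=(\omega_n)_{n\ge0}$ be independent and uniform on $[-L^{-\delta},L^{-\delta}]$, with joint law $\mathbb P$. The *random standard map* is the family of compositions
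$$F^{h,h'}=F_{\omega_{h'-1}}\circ\cdots\circ F_{\omega_h}.$$
We write $z_n=(x_n,y_n)=F^{0,n}(z)$ and $\bar z_n=F^{0,n}(\bar z)$.

### 1.1 Definitions

These definitions are those of [T]. Let
$$\mathcal C^h=\{|v_y|\le10^{-3}|v_x|\},\qquad \mathcal C^v=\{|v_x|\le10^{-3}|v_y|\}.$$
A regular $C^1$ curve is *almost horizontal* or *almost vertical* if its tangents lie in $\mathcal C^h$ or $\mathcal C^v$, respectively. A *rectangle* is a closed topological disk bounded by four sides, alternately almost horizontal and almost vertical.

A curve *crosses a rectangle $J$ horizontally* if it contains an almost horizontal arc that joins the vertical sides of $J$ and whose interior lies in $\operatorname{int}J$. A *horizontal strip in $J$* is a rectangle whose vertical sides are subarcs of those of $J$ and whose horizontal sides cross $J$ horizontally. Vertical crossings and strips are defined symmetrically.

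The scale $\chi>0$ is required in [T] to be sufficiently small. We take $\chi<1/200$ throughout. Disjoint rectangles $I,\bar I$ are in *$\chi$-horseshoe position* if they lie in a rectangular neighbourhood $U$ of diameter at most $50\chi$ and:

- their horizontal sides have length in $[2\chi,4\chi]$, and their vertical sides have length in $[10\chi,20\chi]$;
- their four vertical sides have the same projection to the $y$-axis;
- they are at distance at least $\chi$ from $\{0,\frac12\}\times\mathbb T$.

One also fixes *cores* and *outer covers*. The cores are rectangles $I_c\subset I$ and $\bar I_c\subset\bar I$ of area at least $\chi^2$, at distance at least $\chi/4$ from $\partial I$ and $\partial\bar I$, respectively. The outer covers are disjoint rectangles $I^+,\bar I^+\subset U$ containing $I,\bar I$ in their interiors.

An almost horizontal arc is a *simultaneous crossing with margin* if it crosses $I$ and $\bar I$ horizontally and these crossings extend along it to crossings of $I^+$ and $\bar I^+$. A rectangle is a *horizontal strip crossing $I,\bar I$ with margin* if it meets each $J\in\{I,\bar I,I^+,\bar I^+\}$ in a horizontal strip in $J$.

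**Definition.** The pair $(I,\bar I)$ is a *typical horseshoe*, with constants $d_*,\beta_*>0$, if the following holds for almost every $\omega$ and almost every $(z,\bar z)\in I_c\times\bar I_c$. Let $\gamma,\bar\gamma$ be the horizontal segments through $z,\bar z$ crossing $I,\bar I$. There are times $h_0<h_1<\cdots$ of lower density at least $d_*$ such that, with $n_k=h_{k+1}-h_k$ and $P_k=F^{h_k,h_{k+1}}$, the following properties hold for every $k$. They are required both for $(z,\gamma,I)$ and, with the same times, for $(\bar z,\bar\gamma,\bar I)$.

**(H1)** We have $z_{h_k}\in I_c$. Some subarc of $\gamma$ containing $z$ is mapped by $F^{0,h_k}$ onto a simultaneous crossing with margin $\Gamma_k$.

**(H2)** There are a subarc $\Gamma_k'\subset\Gamma_k$ with $P_k(\Gamma_k')=\Gamma_{k+1}$ and a vertical strip $H_k=\bigsqcup_{p\in\Gamma'_k}W_k(p)$ in $I$. The strip is foliated by $C^1$ almost vertical crossings $W_k(p)$ of $I$, with $W_k(p)\cap\Gamma_k'=\{p\}$. The image $P_k(H_k)$ is a horizontal strip crossing $I,\bar I$ with margin.

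**(H3)** For $q\in H_k$ and nonzero $v\in\mathcal C^h$,
$$DP_k(q)v\in\operatorname{int}\mathcal C^h,\qquad \|DP_k(q)v\|\ge L^{\beta_*n_k}\|v\|.$$
The same holds for $P_k^{-1}$ and $\mathcal C^v$ at points of $P_k(H_k)$.

### 1.2 Previous results

Horseshoes made of orbits that avoid the critical region of the standard map are classical; see Duarte [Du]. Blumenthal, Xue and Young [BXY1, BXY2] proved positivity of the Lyapunov exponent and decay of correlations for the random map. Lamb, Tenaglia and Turaev [LTT] constructed random horseshoes for nonuniformly expanding maps.

The main theorem of Tenaglia [T] is the following.

> *For sufficiently small $\delta>0$ and each $\chi$, there is $L_0$ such that for $L\ge L_0$ every pair of rectangles in $\chi$-horseshoe position is a typical horseshoe.*

The proof in [T] is the only one I know. It occupies six sections and seven appendices. It establishes exponential mixing of the projective and two-point processes, large deviation bounds, and estimates on stable directions. It also relies on [BXY1, BXY2] and on the finite-time Pesin theory of DeWitt and Dolgopyat [DD].

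### 1.3 What is new

The main contribution is the proof, which gives Tenaglia's theorem in the following sharper form.

**Theorem.** *Let $0<\delta<1/4$, choose $\kappa\in(\frac12,1-2\delta)$, and put*
$$\rho=8L^{-\kappa},\qquad \varepsilon=L^{\delta-(1-\kappa)/2}.$$
*Suppose that $L>1$ is so large that*
$$150L\rho^2\le1,\qquad \rho\le\chi/10,\qquad \varepsilon\le\chi^4/400.\tag{1}$$
*Then every pair $I,\bar I$ in $\chi$-horseshoe position is a typical horseshoe, with*
$$d_*=m(I_c)m(\bar I_c)-200\varepsilon\ \ge\ \chi^4/2,\qquad \beta_*=\log_L\frac1{4\rho}\ >\ \frac12.$$

Each left side in (1) is a constant times a negative power of $L$. So (1) holds for all $L\ge L_0$, with $L_0$ polynomial in $1/\chi$ for fixed $\delta,\kappa$. By Lemma 1 below, the set of *all* simultaneous returns to the cores has density $m(I_c)m(\bar I_c)$, so $d_*$ is asymptotically optimal as $L\to\infty$. The mixing and large deviation theorems of [T] are of independent interest; we neither use nor reprove them.

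There are three steps.

1. The noise acts by translations, which makes the two-point motion ergodic (§2).
2. At most times, the expansion of a single tangent vector is well controlled both forwards and backwards (§3).
3. Between any two such times, one application of the contraction principle produces a full-size hyperbolic strip together with its foliation (§4).

In §5 we read off (H1)–(H3). Only textbook results are used without proof.

**Credit.** Two ideas are retained from [T]: intersecting the return times with a set of hyperbolic times of density near one, and using neighbourhoods that shrink away from both ends of an orbit segment. The slope recursion and the sublevel estimate in §3 also appear there. The first paragraph of the proof of Lemma 1 reproves Kakutani's criterion [K]. That scalar noise generates translations in both directions is familiar for the one-point motion; see for example [DLG]. Our good times are two-sided Pliss times [P], counted by the Hardy–Littlewood covering argument. Section 4 uses Shilnikov's boundary value formulation [S] and a nonuniform version of the Jacobi matrix method of the anti-integrable limit [AA, AMB].

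## 2. Simultaneous returns

**Lemma 1.** *Let $\vartheta$ be the shift. The map $(\omega,z,\bar z)\mapsto(\vartheta\omega,F_{\omega_0}z,F_{\omega_0}\bar z)$ is ergodic for $\mathbb P\otimes m\otimes m$.*

*Proof.* Let $A$ be an invariant set and put $\varphi(z,\bar z)=\mathbb P\{\omega:(\omega,z,\bar z)\in A\}$. By invariance and independence,
$$\mathbb E(1_A\mid z,\bar z,\omega_0,\dots,\omega_{n-1})=\varphi(z_n,\bar z_n).$$
The left side tends to $1_A$ by martingale convergence, and the right side has the same law as $\varphi$. Hence $\varphi\in\{0,1\}$ and $1_A=\varphi$ almost everywhere. It remains to show that $\varphi$ is constant.

Let maps of $\mathbb T^2$ act diagonally on pairs, and put $\tau_t(x,y)=(x+t,y)$. Invariance says that $\varphi\circ F_0\circ\tau_t=\varphi$ in $L^2$ for almost every $|t|\le L^{-\delta}$. By continuity of translations in $L^2$, this holds for every such $t$. Thus $\varphi$ is invariant under $F_0$ and under $\tau_t$ for small $t$, hence for all $t$. It is then also invariant under
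$$F_0^{-1}\tau_tF_0:(x,y)\mapsto(x,y-t).$$
Being invariant under all translations, it has the form $\varphi(z,\bar z)=\psi(\bar z-z)$.

Invariance under $F_0$ now reads
$$\psi(a,b)=\psi\bigl(f(x+a)-f(x)-b,\;a\bigr)\quad\text{for almost every }(x,a,b).$$
Taking Fourier coefficients in $b$ gives
$$\int\psi(a,b)e^{2\pi ikb}\,db=e^{2\pi ik(f(x+a)-f(x))}\int\psi(c,a)e^{-2\pi ikc}\,dc.$$
For $k\ne0$ and $a\ne0$ in $\mathbb T$, the prefactor is a nonconstant continuous function of $x$. So for $k\neq0$ both integrals vanish for almost every $a$. Therefore $\psi$ depends on neither variable. ∎

## 3. Good times

Fix $z$ and follow the horizontal vector along its orbit. Put
$$\theta_n=x_n+\omega_n,\qquad s_0=0,\qquad u_n=f'(\theta_n)-s_n,\qquad s_{n+1}=1/u_n,$$
so that $DF_{\omega_n}(z_n)(1,s_n)=u_n\,(1,s_{n+1})$. We measure the failure to expand by $L^\kappa$ with
$$K_n=\max\{1,\;L^\kappa/|u_n|\}.$$
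Call a finite interval $B\subset\mathbb N_0$ *heavy* if $\prod_{n\in B}K_n>2^{|B|}$. Call a time $h\ge1$ *good* if neither $h-1$ nor $h$ lies in a heavy interval.

**Lemma 2.** *For every $z$, almost surely all $u_n$ are nonzero and the good times have lower density at least $1-100\varepsilon$.*

*Proof.* The function $f'=-2\pi L\sin2\pi x$ is monotone on each of two half-circles. On a subarc of length $\ell$ of either one, it varies by at least $2\pi L(1-\cos2\pi\ell)\ge16\pi L\ell^2$. Hence
$$\operatorname{Leb}\{\theta\in\mathbb T:|f'(\theta)-s|\le r\}\le\sqrt{r/L}\qquad(s\in\mathbb R,\ r\ge0).$$
Condition on $\omega_0,\dots,\omega_{n-1}$. Then $s_n$ is fixed and $\theta_n$ has density at most $L^\delta$ on $\mathbb T$. So $u_n\ne0$ almost surely, and for $t\ge1$ the event $K_n>t$ has conditional probability at most $\varepsilon t^{-1/2}$. Therefore
$$\mathbb E\bigl(K_n^{1/4}\mid\omega_0,\dots,\omega_{n-1}\bigr)\le1+\int_1^\infty\varepsilon t^{-2}\,dt\le e^\varepsilon .$$
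By iteration and Markov's inequality, $\prod_{j<n}K_j^{1/4}>e^{2\varepsilon n}$ has probability at most $e^{-\varepsilon n}$. By Borel–Cantelli, almost surely
$$S_n:=\sum_{j<n}\log_2K_j\le12\varepsilon n\quad\text{for all large }n.$$

Let $E$ be the union of the heavy intervals, and let $n$ be large. A heavy interval $[i,l)$ with $i<n$ has $l\le2n$, since otherwise $S_l>l-i>l/2$. Take a minimal cover of $E\cap[0,n)$ by heavy intervals $B$. By minimality, no point lies in three of them. Thus
$$|E\cap[0,n)|\le\sum_B|B|\le\sum_B\sum_{j\in B}\log_2K_j\le2S_{2n}\le48\varepsilon n.$$
Every positive time outside $E\cup(E+1)$ is good. ∎

The estimates of the next two sections are deterministic.

## 4. The map between two good times

We describe nearby orbits by their *initial vertical* displacement $a$ and their *final horizontal* displacement $b$. Put $D=[-\frac14,\frac14]$.

**Lemma 3.** *Let $h<h'$ be good times and $N=h'-h$. There are smooth functions $X,Y:D^2\to\mathbb R$, vanishing at $(0,0)$, such that*
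$$F^{h,h'}\bigl(z_h+(X(a,b),a)\bigr)=z_{h'}+(b,Y(a,b)),\tag{2}$$
$$|X_a|,\,|Y_b|\le\rho,\qquad |X_b|,\,|Y_a|\le\rho^N.\tag{3}$$
*In particular $|X|,|Y|\le\rho/2$. If $h=0$ and $h'$ is good, the same holds with $a$ fixed at $0$ and the $a$-derivatives omitted.*

*Proof.* Put $s=s_h$, and shift indices so that $[h,h']$ becomes $[0,N]$. For $0\le i<N$ let
$$d_i=\begin{cases}\min(i,\,N-1-i)&\text{if $h$ is good},\\ N-1-i&\text{if }h=0.\end{cases}$$
In the first case $d_0=0$ and $|s|\le2L^{-\kappa}=\rho/4$, because the singleton $\{h-1\}$ is not heavy. In the second case $s=a=0$. In both cases $d_{N-1}=0$ and $|d_i-d_j|\le|i-j|$.

For $i\le k\le N$ put $\pi_{ik}=(u_i\cdots u_{k-1})^{-1}$, with $\pi_{ii}=1$. Since $h'$ is good and all $K_j\ge1$, we have $K_i\cdots K_{k-1}\le K_i\cdots K_{N-1}\le2^{N-i}$. If $h$ is good, we also have $K_i\cdots K_{k-1}\le2^k$. Hence $K_i\cdots K_{k-1}\le 2^{k-i+d_i}$, the case $k=i$ being trivial. This gives
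$$|\pi_{ik}|\le(\rho/4)^{k-i}\,2^{d_i}.\tag{4}$$

**The equation.** Set $\xi_{-1}=a$ and $\xi_N=b$. The points $z_i+(\xi_i,\xi_{i-1})$, $0\le i\le N$, form an orbit for the given noise provided that
$$\xi_{i+1}+\xi_{i-1}=f(\theta_i+\xi_i)-f(\theta_i)\qquad(0\le i<N).$$
We write this as an equation for $\xi=(\xi_0,\dots,\xi_{N-1})$:
$$T\xi=ae_0+be_{N-1}-R(\xi).\tag{5}$$
Here the $e_i$ are the standard basis vectors. The matrix $T$ is tridiagonal, with diagonal $u_0,f'(\theta_1),\dots,f'(\theta_{N-1})$ and off-diagonal entries $-1$. The remainder is $R(\xi)=(R_i(\xi_i))_i$, where
$$R_i(t)=f(\theta_i+t)-f(\theta_i)-f'(\theta_i)t+1_{\{i=0\}}\,st.$$

**The linear part.** Put $\eta_i=u_i\xi_i-\xi_{i+1}$ for $i<N-1$, and $\eta_{N-1}=u_{N-1}\xi_{N-1}$. Since $f'(\theta_i)=u_i+1/u_{i-1}$ for $i\ge1$, the system $T\xi=g$ becomes
$$\eta_0=g_0,\qquad \eta_i=g_i+\eta_{i-1}/u_{i-1}.$$
Its solution is $\eta_k=\sum_{j\le k}\pi_{jk}g_j$ and $\xi_i=\sum_{k\ge i}\pi_{i,k+1}\eta_k$. So $G=T^{-1}$ exists, and
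$$G_{ij}=\sum_{k=\max(i,j)}^{N-1}\pi_{i,k+1}\pi_{jk}.$$
Using (4) and summing a geometric series, we get
$$|G_{ij}|\le2\,(\rho/4)^{1+|i-j|}\,2^{d_i+d_j}\le(\rho/2)^{1+|i-j|}\,4^{d_j}.\tag{6}$$

**The contraction.** Equation (5) says that $\xi$ is a fixed point of
$$\Lambda(\xi)=G\bigl(ae_0+be_{N-1}-R(\xi)\bigr).$$
We work on the box $\mathcal B=\{\xi:|\xi_j|\le\rho\,4^{-d_j}\text{ for all }j\}$, whose shape cancels the factor $4^{d_j}$ in (6). Since $|f''|\le40L$, on $\mathcal B$ we have
$$|R_j'(\xi_j)|\le40L|\xi_j|+1_{\{j=0\}}|s|\le50L\rho\,4^{-d_j}.$$
By (6) and (1), the matrix $M=D\Lambda(\xi)$ therefore satisfies
$$|M_{ij}|\le25L\rho^2(\rho/2)^{|i-j|}\le\tfrac16(\rho/2)^{|i-j|}.$$
For positive weights $w$, write $\|\xi\|_w=\max_i|\xi_i|/w_i$. Since $\sum_{k\in\mathbb Z}2^{-|k|}=3$,
$$\|M\|_w\le\tfrac12\quad\text{whenever } w_j/w_i\le\rho^{-|i-j|}\text{ for all }i,j.\tag{7}$$

First take $w_i=4^{-d_i}$, so that $\mathcal B$ is the ball of radius $\rho$. By (6),
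$$|\Lambda(0)_i|\le|a|(\rho/2)^{1+i}+|b|(\rho/2)^{N-i}\le\tfrac\rho4\,4^{-d_i}.$$
So $\Lambda$ is a contraction of $\mathcal B$ into the ball of radius $3\rho/4$. Its fixed point $\xi(a,b)$ is smooth by the implicit function theorem, and $\xi(0,0)=0$. Then (2) holds with $X=\xi_0$ and $Y=\xi_{N-1}$.

Differentiating the fixed point equation gives
$$\partial_a\xi=(\mathrm{Id}-M)^{-1}Ge_0,\qquad \partial_b\xi=(\mathrm{Id}-M)^{-1}Ge_{N-1}.$$
Apply (7) with $w_i=\rho^{1+i}$ and with $w_i=\rho^{N-i}$, respectively. By (6), $Ge_0$ and $Ge_{N-1}$ have norm at most $\frac12$ in the respective norms. Hence
$$|\partial_a\xi_i|\le\rho^{1+i},\qquad|\partial_b\xi_i|\le\rho^{N-i}.$$
When $h=0$ we use only the statements about $b$. Taking $i=0$ and $i=N-1$ gives (3). ∎

## 5. Reading off the horseshoe

A *horizontal graph at $p$* is a curve $\{p+(t,g(t)):t\in D\}$, where $g$ is $C^1$ with $|g|\le\chi/10$ and $|g'|\le10^{-3}$. A *vertical graph at $p$* is defined symmetrically. The next two lemmas also hold with $I$ and $\bar I$ exchanged.

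**Lemma 4.** *Let $p\in I_c$, and use coordinates centred at $p$.*

*(a) The top and bottom sides of $I$ lie in $\{y\ge\chi/5\}$ and $\{y\le-\chi/5\}$. Its right and left sides lie in $\{x\ge\chi/5\}$ and $\{x\le-\chi/5\}$.*

*(b) A horizontal graph at $p$ is a simultaneous crossing with margin. The closed region between two disjoint such graphs is a horizontal strip crossing $I,\bar I$ with margin.*

*(c) A vertical graph at $p$ meets $I$ in a single arc, which crosses $I$ vertically. The closed region between two disjoint such graphs meets $I$ in a vertical strip.*

*Proof.* We have $U\subset(-\frac14,\frac14)^2$. Along a side of a rectangle in $U$, the transverse coordinate varies by at most $50\chi/1000=\chi/20$. The extrema of $y$ on a rectangle are attained on its horizontal sides, and those of $x$ on its vertical sides. Since $I$ contains the disk of radius $\chi/4$ about $p$, (a) follows.

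Let $J\in\{I,\bar I,I^+,\bar I^+\}$. The vertical sides of $I$ and $\bar I$ have the same $y$-projection, so by (a) $J$ contains points with $y\ge\chi/5$ and points with $y\le-\chi/5$. Its top and bottom sides thus lie in $\{y\ge3\chi/20\}$ and $\{y\le-3\chi/20\}$.

A horizontal graph passes strictly between these two sides and has its endpoints outside $U$. It meets each vertical side of $J$ by the intermediate value theorem. By the slope bounds it does so exactly once, and transversally. It therefore meets $J$ in a single arc, which crosses $J$ horizontally. Two disjoint such arcs cut out a horizontal strip in $J$. This proves (b). Part (c) follows from (a) in the same way. ∎

**Lemma 5.** *Let $h<h'$ be good times with $z_h,z_{h'}\in I_c$, and put $P=F^{h,h'}$. Let $\Gamma$ be a horizontal graph at $z_h$ containing $z_h$. Then some subarc $\Gamma'\subset\Gamma$ containing $z_h$ is mapped by $P$ onto a horizontal graph at $z_{h'}$. Moreover, there is a vertical strip $H$ in $I$ such that $P,\Gamma',H$ satisfy (H2) and (H3).*

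*Proof.* Let $N=h'-h$. With $X,Y$ from Lemma 3, define on $D^2$
$$\Phi(a,b)=z_h+(X(a,b),a),\qquad \Psi(a,b)=z_{h'}+(b,Y(a,b)).$$
Then $P\circ\Phi=\Psi$. One recovers $a$ smoothly from $\Phi(a,b)$, and $b$ from $P(\Phi(a,b))$. So $\Phi$ and $\Psi$ are embeddings.

**Cones.** A tangent vector at a point of $\Phi(D^2)$ and its image have the form
$$v=(X_a\dot a+X_b\dot b,\ \dot a),\qquad DP\,v=(\dot b,\ Y_a\dot a+Y_b\dot b).$$
Let $0\ne v\in\mathcal C^h$, so that $|\dot a|\le|v_x|$. By (3), $|v_x|\le\rho|v_x|+\rho^N|\dot b|$. Hence
$$|\dot b|\ge\tfrac12\rho^{-N}|v_x|\ge|\dot a|.$$
So $DP\,v$ has slope at most $2\rho<10^{-3}$ in absolute value, and
$$\|DP\,v\|\ge\tfrac14\rho^{-N}\|v\|\ge(4\rho)^{-N}\|v\|=L^{\beta_*N}\|v\|.$$
Formulas (2) and (3) are symmetric under exchanging the two coordinates and replacing $P$ by $P^{-1}$. Thus both halves of (H3) hold on $\Phi(D^2)$ and its image.

**Curves.** Use coordinates centred at $z_h$. Let $C_-$, $C_0$, $C_+$ be the bottom side of $I$, the curve $\Gamma$, and the top side of $I$. By Lemma 4(a), over $|x|\le\chi/5$ they are the graphs of $D$-valued functions $c_-<c_0<c_+$. For $\sigma\in\{-,0,+\}$, the point $\Phi(a,b)$ lies on $C_\sigma$ exactly when
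$$a=c_\sigma(X(a,b)).$$
For each $b$, the right side is a contraction of $D$ in the variable $a$. So there is a unique solution $a_\sigma(b)$. It is $C^1$ in $b$ by the implicit function theorem. Also $a_-<a_0<a_+$, since $|a_0|\le\chi/10$ and $\pm a_\pm\ge\chi/5$.

The arc $\{\Phi(a_\sigma(b),b):b\in D\}\subset C_\sigma$ is mapped by $P$ onto
$$\widetilde C_\sigma=\{z_{h'}+(b,\,Y(a_\sigma(b),b)):b\in D\}.$$
This is a horizontal graph at $z_{h'}$, by the cone property and the bound $|Y|\le\rho/2$. Take
$$\Gamma'=\{\Phi(a_0(b),b):b\in D\}.$$
It contains $z_h=\Phi(0,0)$, and $P(\Gamma')=\widetilde C_0$.

**The strip.** The curves $\Phi(D\times\{b\})$ are pairwise disjoint vertical graphs at $z_h$. They foliate the region between the two with $b=\pm\frac14$. By Lemma 4(c),
$$H=I\cap\Phi(D^2)$$
is a vertical strip in $I$, foliated by the vertical crossings
$$W_b=\Phi\bigl([a_-(b),a_+(b)]\times\{b\}\bigr),\qquad b\in D.$$
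Each $W_b$ meets $\Gamma'$ exactly in $\Phi(a_0(b),b)$.

Since $\Psi$ is injective, $P(W_b)$ is the nondegenerate vertical segment joining $\widetilde C_-$ to $\widetilde C_+$ over $b$. Hence $P(H)$ is the closed region between two disjoint horizontal graphs at $z_{h'}$. By Lemma 4(b), it is a horizontal strip crossing $I,\bar I$ with margin. ∎

### Proof of the Theorem

By Lemma 1 and Birkhoff's theorem, for almost every $(\omega,z,\bar z)$ the times $n$ with $(z_n,\bar z_n)\in I_c\times\bar I_c$ have density $m(I_c)m(\bar I_c)\ge\chi^4$. Let $h_0<h_1<\cdots$ be those among them that are good for both orbits. By Lemma 2, they have lower density at least
$$m(I_c)m(\bar I_c)-200\varepsilon=d_*.$$
By Fubini's theorem, this holds for almost every $\omega$ and almost every $(z,\bar z)\in I_c\times\bar I_c$. Fix such a triple.

Apply Lemma 3 with $h=0$ and $h'=h_0$. The horizontal segment $\{z+(X(0,b),0):b\in D\}$ contains $z$ and lies within distance $\rho/2<\chi/4$ of it. It is therefore contained in $\gamma$. By (2) and (3), its image $\Gamma_0$ under $F^{0,h_0}$ is a horizontal graph at $z_{h_0}$ containing $z_{h_0}$.

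Given $\Gamma_k$, apply Lemma 5 to $h_k<h_{k+1}$. It gives $\Gamma_k'$ and $H_k$ satisfying (H2) and (H3), and $\Gamma_{k+1}=P_k(\Gamma_k')$ is a horizontal graph at $z_{h_{k+1}}$ containing that point. By induction, every $\Gamma_k$ is the image under $F^{0,h_k}$ of a subarc of $\gamma$ containing $z$. By Lemma 4(b) it is a simultaneous crossing with margin, which gives (H1).

The same construction, with the same times, applies to $(\bar z,\bar\gamma,\bar I)$. ∎

## References

[AA] S. Aubry and G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990), 199–219.

[AMB] S. Aubry, R. S. MacKay and C. Baesens, *Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel–Kontorova models*, Physica D 56 (1992), 123–134.

[BXY1] A. Blumenthal, J. Xue and L.-S. Young, *Lyapunov exponents for random perturbations of some area-preserving maps including the standard map*, Ann. of Math. 185 (2017), 285–310.

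[BXY2] A. Blumenthal, J. Xue and L.-S. Young, *Lyapunov exponents and correlation decay for random perturbations of some prototypical 2D maps*, Comm. Math. Phys. 359 (2018), 347–373.

[DD] J. DeWitt and D. Dolgopyat, *Expanding on average diffeomorphisms of surfaces: exponential mixing*, preprint (2024).

[DLG] G. Del Magno, J. Lopes Dias and J. P. Gaivão, *Lyapunov exponents and rigidity in random billiards and standard maps*, arXiv:2601.08814.

[Du] P. Duarte, *Plenty of elliptic islands for the standard family of area preserving maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994), 359–409.

[K] S. Kakutani, *Random ergodic theorems and Markoff processes with a stable distribution*, Proc. Second Berkeley Symposium on Mathematical Statistics and Probability, University of California Press, 1951, 247–261.

[LTT] J. S. W. Lamb, G. Tenaglia and D. Turaev, *Nonuniform expansion and diffusive noise imply random horseshoes and random Young towers*, arXiv:2501.11656.

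[P] V. A. Pliss, *On a conjecture of Smale*, Differ. Uravn. 8 (1972), 268–282.

[S] L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb. 3 (1967), 353–371.

[T] G. Tenaglia, *Abundance of typical horseshoes for the random standard map*, arXiv:2609.12908.
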